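# The possible relaxation fronts of distribution function tails for Fokker-Planck equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a distribution with a thin tail relaxes under a Fokker-Planck equation, its ratio to the equilibrium forms a front that moves towards high velocities. Chavanis and Lemou obtained an error-function shape for this front by a local approximation, which they found to be only marginal in several important cases. We determine the front rigorously for arbitrary continuous diffusion coefficient and potential. Two explicit integrals decide whether there is no front, a rigid front that retains the initial condition, or a front that forgets it. In the last case we prove that the only possible limiting profiles are the error function and the incomplete gamma functions $\Gamma(\nu,\xi)/\Gamma(\nu)$ with $\nu\ge1$, and we give a necessary and sufficient condition for each. All the marginal cases are of gamma type. For the Hamiltonian Mean Field (HMF) model and for point vortices the profile is $(1+\xi)e^{-\xi}$.

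## 1. Introduction

A test particle in a bath with weak long-range interactions obeys a Fokker-Planck equation whose diffusion coefficient decreases with the velocity. The decrease is algebraic for plasmas and stellar systems, and Gaussian for the HMF model and for point vortices. The core of the distribution $f$ then thermalizes long before the tail, and the ratio $u=f/f_e$ to the equilibrium falls from 1 to 0 across a moving front. Potapenko *et al.* [2] described this front by an error function for power-law coefficients. Chavanis and Lemou [1,3] extended the description to general coefficients by linearizing the advection field around the front. Their derivation is formal, and its small parameter does not tend to zero for Gaussian diffusion, logarithmic potentials or one-dimensional baths.

Several special cases have since been studied more closely. For logarithmic potentials, an incomplete gamma scaling form was found by Kessler and Barkai [4], and its dependence on the initial tail by Hirschberg, Mukamel and Schütz [5]. The HMF equation can be mapped onto such a potential at large velocities [6]. Weak power-law potentials have been treated by large deviation methods [7].

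The front is also related to passage times of diffusions, for which there is a separate literature. Inverse gamma laws for Bessel processes [8] and limit theorems obtained by rescaling the speed measure [9] are classical. Keller, Kersting and Rösler [10] gave necessary and sufficient conditions for passage times to be asymptotically normal or exponential, and our Gaussian criterion is a counterpart of theirs. Tomisaki and Yamazato [11] obtained Bessel-type and normal limits under regularity hypotheses. Bansaye *et al.* [12] proved a central limit theorem for diffusions that come down from infinity, which is the regime without a front.

Here we classify the fronts without assuming smoothness, monotonicity, regular variation or finite moments. To our knowledge, two results are new. The first is the exact threshold between fronts that retain the initial condition and fronts that forget it. The second, which is the main one, is that a front that forgets can have no limiting profile other than an error function or an incomplete gamma function, and that the conditions we give for these are necessary.

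Section 2 fixes the setting, and Sec. 3 states and proves the classification. Section 4 gives an error bound and a simple test for smooth coefficients. Section 5 treats the physical examples. Technical proofs are in the Appendices.

## 2. Fokker-Planck equations with arbitrary diffusion coefficient and friction force

We study

$$\frac{\partial f}{\partial t}=\frac1{v^{d-1}}\frac{\partial}{\partial v}\left[v^{d-1}D(v)\left(\frac{\partial f}{\partial v}+fU'(v)\right)\right],\qquad v>0,\tag{1}$$

with zero flux at the boundaries. We assume that $D>0$ and $U$ are continuous on $[0,\infty)$ and that $\rho=v^{d-1}e^{-U}$ is integrable. Let $f_e\propto e^{-U}$ have the same mass as $f$. Then $u=f/f_e$ satisfies

$$\partial_tu=\mathcal Lu:=\rho^{-1}\partial_v(D\rho\,\partial_vu),$$

a form that requires no derivatives of the coefficients. The initial value $u_0\ge0$ is bounded and tends to 0 at infinity. We put $u=0$ for $t<0$.

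Introduce

$$s(v)=\int_1^v\frac{dw}{D(w)\rho(w)},\qquad m=D\rho^2,$$

so that $\mathcal L=m^{-1}\partial_s^2$. We assume $s(\infty)=\infty$. By the Cauchy-Schwarz inequality this holds whenever $D$ is bounded. Functions of $v\ge1$ will be regarded as functions of $s\ge0$. Define

$$M(s)=\int_s^\infty m\,dy=\int_v^\infty\rho\,dw,\qquad h(s)=sM(s),$$

$$\tau(s)=\int_0^sM\,dy,\qquad \Sigma(s)=2\int_0^syM(y)^2dy,\qquad N(s)=\int_0^sy\,m(y)\,dy.\tag{2}$$

A positive function $R$ is *regularly varying with index* $c$ if $R(sy)/R(s)\to y^c$ as $s\to\infty$ for every $y>0$. It is *slowly varying* if $c=0$ [13]. Since $M$ decreases,

$$s\Sigma'(s)=2h(s)^2,\qquad \Sigma(s)-\Sigma(s/2)\ge\tfrac34h(s)^2.\tag{3}$$

Hence $\Sigma$ is slowly varying if and only if $h^2=o(\Sigma)$.

The zero-flux solution is $u(v,t)=\mathbb E_v\,u_0(X_t)$, where $X$ is the diffusion generated by $\mathcal L$, reflected at 0 if it reaches that point. We use the following standard facts [14,15].

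- $X$ is positive recurrent and reversible with respect to $\rho\,dv$.
- For fixed $v>0$, $u(v,t)$ is continuous in $t>0$ and tends to 1 as $t\to\infty$.
- If $T_s$ is the time taken by $X$ to descend from $v$ to 1, then $\psi(s,\lambda)=\mathbb Ee^{-\lambda T_s}$ is the bounded solution of

$$\partial_s^2\psi=\lambda m\psi,\qquad\psi(0,\lambda)=1.\tag{4}$$

## 3. General structure of the front

### 3.1 The classification

Put $F(v,t)=\mathbb P(T_s\le t)$ and

$$\Phi(x)=\frac1{\sqrt\pi}\int_x^\infty e^{-y^2}dy,\qquad Q(\nu,\xi)=\frac1{\Gamma(\nu)}\int_\xi^\infty y^{\nu-1}e^{-y}dy.$$

We write $u\simeq\tilde u$ if $\sup_{t>0}|u(v,t)-\tilde u(v,t)|\to0$ as $v\to\infty$. Since $\Sigma\le2\tau^2$, exactly one of the following regimes occurs.

**Theorem 1.**

**I.** *If $\tau(\infty)<\infty$, there is no front: $u\to1$ uniformly in $v\ge1$ as $t\to\infty$.*

**II.** *If $\tau(\infty)=\infty$ and $\Sigma(\infty)<\infty$, the front is rigid. As $v\to\infty$, $u(v,\tau(v)+\theta)\to w(\theta)$ uniformly in $\theta\in\mathbb R$, where $w$ is continuous, $w(-\infty)=0$ and $w(\infty)=1$. Among compactly supported data, $w$ determines $u_0$ almost everywhere, and it is never an error function.*

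**III.** *If $\Sigma(\infty)=\infty$, the front forgets the initial condition: $u\simeq F$ for every $u_0$.*

The condition in regime I is Feller's condition for an entrance boundary.

We say that the front *has a profile* if there are $a(v)$ and $b(v)>0$ such that $u(v,a(v)+b(v)\theta)$ converges, as $v\to\infty$, to a nondegenerate distribution function of $\theta$ at its continuity points.

**Theorem 2.** *Let $\Sigma(\infty)=\infty$. The front has a profile if and only if one of the following conditions holds.*

**(G)** *$\Sigma$ is slowly varying in $s$. In this case*

$$u(v,t)\simeq\Phi\left(\frac{\tau(v)-t}{\sqrt{2\Sigma(v)}}\right).\tag{5}$$

**(Γ)** *$N$ is regularly varying in $s$ with index $1/\nu$ for some $\nu\in[1,\infty)$. In this case*

$$u(v,t)\simeq Q\left(\nu,\frac{\nu N(v)}t\right).\tag{6}$$

By the convergence of types theorem, a profile is unique up to an affine change of $\theta$. The two conditions therefore exclude each other, and each is necessary for its own profile. Since $u\to1$ uniformly on bounded intervals of $v\ge1$ (Sec. 3.3), the errors in (5) and (6) also tend to zero uniformly in $v>1$ as $t\to\infty$.

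### 3.2 The passage time

By continuity of paths and the strong Markov property, $T_s$ is the sum of the independent passage times across the pieces of any partition of $[0,s]$. These are uniformly small for a fine partition, because $\psi$ is continuous in $s$. Thus $T_s$ is infinitely divisible:

$$\Lambda(s,\lambda):=-\ln\psi=c_s\lambda+\int_0^\infty(1-e^{-\lambda t})\,\Pi_s(dt).$$

Our main tool is

$$H(s,\lambda)=\Lambda-\lambda\partial_\lambda\Lambda=\int_0^\infty\left[1-(1+\lambda t)e^{-\lambda t}\right]\Pi_s(dt).\tag{7}$$

It is unaffected by a shift of $T_s$ and is finite without any moment assumption. Put $p=\partial_s\Lambda$ and $J(s)=\int_s^\infty M^2dy$. The next two lemmas are proved in Appendix A.

**Lemma 1.** *We have*

$$0<\partial_sH\le p\le\lambda M,\qquad p=\lambda M-\int_s^\infty p^2dy,\tag{8}$$

$$H(s,\lambda)-H(s/2,\lambda)\ge\omega\big(\tfrac12s\,p(s,\lambda)\big),\qquad\omega(x)=\ln(1+x)-\frac x{1+x}.\tag{9}$$

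*The mean of $T_s$ is $\tau(s)$. Its second and third cumulants, when finite, are*

$$\kappa_2=2\int_0^sJ\,dy=\Sigma+2sJ(s),\qquad\kappa_3=12\int_0^\infty\min(s,y)M(y)J(y)\,dy.\tag{10}$$

The function $\omega$ increases from 0 to $\infty$.

**Lemma 2.** *Let $\Sigma(\infty)=\infty$, and let $b(s)>0$ be nondecreasing and slowly varying.*

(i) *If $H(s,1/b(s))-H(s/2,1/b(s))\to0$, then $h=o(b)$.*

(ii) *If $h=o(b)$, then $\kappa_2=\Sigma+o(b^2)$, $\kappa_3=o(b\Sigma+b^3)$, and*

$$H(s,1/b(s))=(1+o(1))\frac{\Sigma}{2b^2}+o(1).$$

### 3.3 Proof of Theorem 1

Stopping $X$ at $T_s$ gives

$$|u(v,t)-1|\le\sup_{t'\ge t/2}|u(1,t')-1|+\|u_0\|_\infty\,\mathbb P(T_s>t/2).$$

The last probability is at most $2\tau(s)/t$. This proves I, and also the uniform convergence on bounded intervals in every regime.

Given $\varepsilon>0$, choose $v_1>1$ such that $u_0\le\varepsilon$ on $[v_1-1,\infty)$, and put $s_1=s(v_1)$. Let $T^1_v$ be the passage time from $v>v_1$ to $v_1$. Let $g(t)=u(v_1,t)$ for $t>0$ and $g(t)=0$ otherwise. The strong Markov property gives

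$$|u(v,t)-\mathbb E\,g(t-T_v^1)|\le\varepsilon,\qquad F(v,t)=\mathbb E\,F(v_1,t-T^1_v).\tag{11}$$

Statement II is deduced from (11) in Appendix B.

In regime III, $H(s,\lambda)\to\infty$ for every fixed $\lambda$. Otherwise $H$, being increasing in $s$, would converge. Lemma 2 with $b=1/\lambda$ would then give $H\sim\lambda^2\Sigma/2\to\infty$, a contradiction.

For an infinitely divisible variable $T$ with Lévy measure $\Pi$, the Le Cam-Esseen inequality [16, Chap. III] states that

$$\sup_t\mathbb P(t\le T\le t+L)\le C\Big(\int\min(1,t^2/L^2)\,\Pi(dt)\Big)^{-1/2}.$$

The integrand in (7) is at most $\min(1,\lambda^2t^2)$. Hence, for each $L$,

$$\sup_t\mathbb P(t\le T^1_v\le t+L)\le C\,[H(s,1/L)-H(s_1,1/L)]^{-1/2}\longrightarrow0.$$

Choose $L$ so that $g$ and $F(v_1,\cdot)$ are within $\varepsilon$ of 1 on $[L,\infty)$. Both vanish at negative times, so (11) gives $\limsup_{v\to\infty}\sup_t|u-F|\le3\varepsilon$. This proves III. ∎

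In regime III, the front therefore has a profile exactly when $(T_s-a)/b$ has a nondegenerate limit in law.

### 3.4 The two families of profiles

*Condition (G) implies (5).* Write $T_s$ as a sum of $n$ independent copies of a variable $\zeta_n\ge0$. Then

$$n\,\mathbb E|\zeta_n-\mathbb E\zeta_n|^3\le n\,\mathbb E\zeta_n^3+n(\mathbb E\zeta_n)^3\longrightarrow\kappa_3.$$

The Berry-Esseen inequality gives, whenever $\kappa_3<\infty$,

$$\sup_t\left|F(v,t)-\Phi\left(\frac{\tau-t}{\sqrt{2\kappa_2}}\right)\right|\le\frac{\kappa_3}{\kappa_2^{3/2}}.\tag{12}$$

Under (G), Eq. (3) shows that Lemma 2(ii) applies with $b=\sqrt\Sigma$. Thus $\kappa_2\sim\Sigma$ and $\kappa_3=o(\Sigma^{3/2})$, which proves (5).

*Condition (Γ) implies (6).* This is a rescaling argument of the kind introduced in [9]. Fix $z>0$, and put $b=\nu N(s)$, $\psi_s(y)=\psi(sy,z/b)$ and $m_s(y)=s^2m(sy)/b$. Then $\psi_s''=zm_s\psi_s$ and

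$$\int_0^yy'm_s(y')\,dy'=\frac{N(sy)}{\nu N(s)}\longrightarrow\frac{y^{1/\nu}}\nu.$$

So $m_s\,dy$ converges vaguely on $(0,\infty)$ to $\nu^{-2}y^{1/\nu-2}dy$. The functions $\psi_s$ are convex and nonincreasing, with values in $[0,1]$. They are therefore precompact on $(0,\infty)$, and every limit satisfies

$$\Psi''=z\nu^{-2}y^{1/\nu-2}\Psi.\tag{13}$$

For $y<1$, an integration by parts and the bound $|\psi_s'(1)|\le1$ give

$$1-\psi_s(y)\le z\int_0^yy'm_s\,dy'+y\Big(1+z\int_y^1m_s\,dy'\Big).$$

Letting $s\to\infty$ and then $y\to0$ shows that $\Psi(0+)=1$. There is only one bounded solution of (13) with this value, because the square of the difference of two such solutions is convex, bounded and zero at $0+$.

Let $G_\nu$ be a gamma variable of shape $\nu$, and put $\varphi(\zeta)=\mathbb Ee^{-\zeta/G_\nu}$. Integration by parts gives $\zeta\varphi''+(1-\nu)\varphi'=\varphi$, so $\Psi(y)=\varphi(zy^{1/\nu})$. At $y=1$ this says that $T_s/(\nu N(s))\to1/G_\nu$ in law. The limit law is continuous, so the distribution functions converge uniformly. This proves (6).

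### 3.5 There is no other profile

Suppose that $\Sigma(\infty)=\infty$ and that $(T_s-a(s))/b(s)\to Y$ in law, with $Y$ nondegenerate. We must prove (G) or (Γ). As in the classical theory of limit types, we compare the normalizations at $s$ and $sy$. Equation (4) will then force a differential equation on the Laplace transform of $Y$.

**Step 1: a regular normalization.** If infinitely divisible laws with Lévy measures on $(0,\infty)$ converge weakly, their Laplace transforms at each $z>0$ converge to that of the limit, which is finite. This follows from [17, Theorems 8.7 and 25.17]. With $K(z)=-\ln\mathbb Ee^{-zY}$, we obtain

$$\Lambda(s,z/b(s))-z\,a(s)/b(s)\to K(z),\qquad H(s,z/b(s))\to\bar H(z):=K(z)-zK'(z).\tag{14}$$

By Vitali's theorem, the convergence is locally uniform in $z>0$, together with all $z$-derivatives. Since $Y$ is nondegenerate, $K''<0$, so $\bar H>0$ and $\bar H'>0$.

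For large $s$, the equation $H(s,1/b)=\bar H(1)$ has a unique root, and this root is asymptotic to $b(s)$. We replace $b(s)$ by it. By (9) and (14),

$$s\,p(s,z/b(s))=O(1)\quad\text{uniformly for bounded }z.\tag{15}$$

The implicit function theorem and (8) now give, for large $s$,

$$0<\frac{sb'(s)}{b(s)}=\frac{s\,(\partial_sH)(s,1/b(s))}{\bar H'(1)+o(1)}\le C.\tag{16}$$

**Step 2: rescaled limits.** Take any sequence $s_n\to\infty$ and put $b_n=b(s_n)$. For $y,z>0$ define

$$\beta_n(y)=\frac{b(s_ny)}{b_n},\qquad a_n(y)=\frac{a(s_ny)-a(s_n)}{b_n},\qquad\psi_n(y,z)=\frac{\psi(s_ny,z/b_n)}{\psi(s_n,z/b_n)}.$$

By (15) and (16), $\ln\beta_n$ and $\ln\psi_n$ are locally Lipschitz in $y$, uniformly in $n$, and they vanish at $y=1$. By (14), locally uniformly,

$$-\ln\psi_n=K(z\beta_n)-K(z)+za_n+o(1).$$

Pass to a subsequence along which $\beta_n$ and $\psi_n(\cdot,1)$ converge. Then $a_n$ converges too, and

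$$\psi_n\to\Psi=\exp[K(z)-K(z\beta)-z\bar a].$$

Here $\beta$ and $\bar a$ are locally Lipschitz, and $\beta$ is positive and nondecreasing. Also $\beta(1)=1$ and $\beta(y)\le y^C$ for $y\ge1$.

We have $\partial_y^2\psi_n=zm_n\psi_n$, where $m_n(y)=s_n^2m(s_ny)/b_n$. Since $\Psi>0$, the measures $m_n\,dy$ converge vaguely to a measure $\mu$, and $\partial_y^2\Psi=z\Psi\mu$ for every $z$. Consequently $\bar p=-\partial_y\Psi/\Psi$ satisfies

$$\bar p=z\,[\beta'K'(z\beta)+\bar a']\ge0,\qquad d\bar p=\bar p^{\,2}dy-z\mu.\tag{17}$$

The measure $\mu$ cancels from the derivative of

$$\bar p(y,1)-\tfrac12\bar p(y,2)=\beta'\,[K'(\beta)-K'(2\beta)].$$

This function is thus locally Lipschitz. The bracket is positive and locally Lipschitz, so $\beta'$ is locally Lipschitz as well. By (17), the distribution $\bar a''+\mu$ then has a locally bounded density $\eta$. For almost every $y$ and all $z>0$,

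$$\beta''K'(z\beta)+z\beta'^2K''(z\beta)+\eta=z\,[\beta'K'(z\beta)+\bar a']^2.\tag{18}$$

**Step 3: identification of the limits.** Almost everywhere on $\{\beta'=0\}$ we have $\beta''=0$, and (18) gives $\eta=\bar a'=0$ there.

Suppose that $\beta$ is not constant. At almost every point of $\{\beta'>0\}$, Eq. (18) reads

$$\zeta K''(\zeta)+AK'(\zeta)+B=\zeta\,[K'(\zeta)+c]^2\qquad(\zeta>0),\tag{19}$$

where

$$A=\frac{\beta\beta''}{\beta'^2},\qquad B=\frac{\beta\eta}{\beta'^2},\qquad c=\frac{\bar a'}{\beta'}.$$

By (17), $K'+c\ge0$. The decreasing function $K'$ thus has a finite limit at infinity. As $K''<0$, the left side of (19) is bounded above for large $\zeta$. This forces $c=-K'(\infty)$.

Replace $a(s)$ by $a(s)+K'(\infty)b(s)$. This makes $K'(\infty)=0$ and changes neither $b$, $\beta$ nor $\mu$. Now $c=0$, so $\bar a'=0$ almost everywhere and $\mu=\eta\,dy$. Since $K'$ is not constant, Eq. (19) determines $A$ and $B$ from $K$ alone. They depend neither on $y$ nor on the sequence $s_n$.

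We thus have $\beta\beta''=A\beta'^2$ almost everywhere, so $\beta'\beta^{-A}$ is a positive constant. The polynomial bound on $\beta$ excludes $A\ge1$. Put $\nu=1-A>0$. Then $\beta^\nu$ is affine, increasing and positive on $(0,\infty)$, and therefore

$$\beta(y)=\left(\frac{y+y_0}{1+y_0}\right)^{1/\nu},\qquad\mu=B\,\frac{\beta'^2}\beta\,dy,\qquad y_0\ge0.\tag{20}$$

Moreover $B>0$. If $B=0$, then $\Psi$ is affine, positive and nonincreasing on $(0,\infty)$, hence constant. This contradicts $\bar p=z\beta'K'(z\beta)>0$.

**Step 4: the limit does not depend on the sequence.** Let $r(s)=b(2s)/b(s)$. If every limit $\beta$ is constant, then $r\to1$.

Otherwise $\nu$ is fixed by Step 3. Every sequence $s_n\to\infty$ then has a subsequence along which $r(s_ny)$ converges locally uniformly to

$$R(y)=\left(\frac{2y+y_0}{y+y_0}\right)^{1/\nu},\qquad y_0\in[0,\infty],$$

where $y_0=\infty$ stands for $R=1$. At least one limit has $y_0<\infty$, so $\limsup r=2^{1/\nu}$.

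Suppose that $\liminf r<r_1<r_2<2^{1/\nu}$. By continuity there are $s_n<s_n'$ tending to infinity with $r(s_n)=r_2$, $r(s_n')=r_1$, and $r\le r_2$ on $[s_n,s_n']$. Take a limit $R$ along $s_n$. Since $1<R(1)=r_2<2^{1/\nu}$, it is strictly increasing. No subsequence of $s_n'/s_n$ tends to 1, as that would give $r_1=r_2$. Hence $R\le r_2$ on an interval to the right of 1, which is a contradiction. We conclude that either $r\to1$ or $r\to2^{1/\nu}$.

**Step 5: the two conditions.** If $r\to1$, the monotone function $b$ is slowly varying. By (14), $H(s/2,1/b(s))\to\bar H(1)$. Lemma 2 then gives $\Sigma\sim2\bar H(1)b^2$, which is (G).

If $r\to2^{1/\nu}$, every limit (20) has $y_0=0$. So $b$ is regularly varying with index $1/\nu$, and $s^2m(sy)\,dy/b(s)\to B\nu^{-2}y^{1/\nu-2}dy$ vaguely. In particular $N(2s)-N(s)\sim C_1b(s)$ with $C_1>0$. Summing over $s/2,s/4,\dots$, where the terms decrease geometrically, gives $N\sim C_2b$ with $C_2>0$. Finally $N(s)=o(s)$ because $m$ is integrable, so $\nu\ge1$. This is (Γ), and Theorem 2 is proved. ∎

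## 4. Domain of validity of the error function

The following bound replaces the formal small parameter of [1].

**Theorem 3.** *Let $\Sigma(\infty)=\infty$ and $\kappa_3<\infty$, and let $u_0$ have compact support. Then, for large $v$,*

$$\sup_{t>0}\left|u(v,t)-\Phi\left(\frac{\tau-t}{\sqrt{2\kappa_2}}\right)\right|\le C\left(\frac{\kappa_3}{\kappa_2^{3/2}}+\frac1{\kappa_2^{1/2}}\right),$$

*with $C$ independent of $v$.*

The proof is in Appendix C.

For smooth coefficients, the conditions can be expressed in the variables of [1]. These are $x=\int^vdw/\sqrt{D(w)}$ and

$$V=\frac{dW}{dx}=\sqrt D\left[U'-\frac{d-1}v-\frac12(\ln D)'\right],\qquad e^{-W}=\rho\sqrt D.$$

Note that $ds=e^Wdx$ and $m\,ds=e^{-W}dx$. We assume that $x\to\infty$ as $v\to\infty$.

**Corollary.** (a) *Suppose that, for large $x$, $V$ is positive, $C^1$ and monotone, and that $V^{-2}dV/dx\to0$. Put $t_c=\int^xdx/V$ and $\sigma^2=2\int^xdx/V^3$. Then $t_c$ and $\sigma^2$ can replace $\tau$ and $\Sigma$ in deciding the regime. If $\sigma\to\infty$, then*

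$$u\simeq\Phi\left(\frac{t_c-t}{\sqrt2\,\sigma}\right).$$

(b) *If $xV\to2\nu-1$ with $\nu\in[1,\infty)$, then $u\simeq Q(\nu,x^2/4t)$.*

*Proof.* Primes here denote $x$-derivatives.

(a) Since $(1/V)'\to0$, we have $xV\to\infty$. L'Hôpital's rule gives $s\sim e^W/V$ and $M\sim e^{-W}/V$. Hence $h\sim V^{-2}$, $\tau'\sim V^{-1}$ and $\Sigma'\sim2V^{-3}$. If $\sigma\to\infty$, then $(V^{-4})'=o(V^{-3})$ gives $h^2=o(\Sigma)$, which is (G).

It remains to compare $\tau$ with $t_c$. The function $\tau'=e^WM$ satisfies $\tau''=V\tau'-1$, so

$$\tau-t_c=\text{const}+\frac{\tau'}V+\int^x\frac{\tau'V'}{V^2}\,dx.$$

By monotonicity of $V$, this is $O(1+V^{-2})=o(\sigma)$.

(b) The function $e^W$ is regularly varying in $x$ with index $2\nu-1$. Karamata's theorem gives $s\sim xe^W/2\nu$, and then $N=\int se^{-W}dx\sim x^2/4\nu$. As $s$ has index $2\nu$ in $x$, condition (Γ) holds. It also implies regime III, because $2h(s)\ge N(2s)-N(s)\to\infty$. ∎

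In case (a), $t_c$ is the travel time along the characteristic used in [1]. The condition $\sigma\to\infty$ is the criterion called $H_2\to\infty$ there.

Two stability properties follow from (2) and (3). Regime III and condition (G) are preserved by any bounded perturbation of $U$ and $\ln D$. Condition (Γ) and formula (6) are preserved by perturbations that tend to zero.

For $d=1$ on the whole line, with $X$ recurrent, the proofs of Theorems 1 and 2 apply to each tail separately. The only exception is the claim that $w$ determines $u_0$.

## 5. Particular cases

The coefficients below are specified for large $v$ only.

### 5.1 Quadratic potential

Let $U=v^2/2$.

*Power-law decay, $D=v^{-\alpha}$.* Part (a) of the Corollary applies, with $d\sigma^2/dv\sim2v^{2\alpha-3}$. It gives

$$u\simeq\Phi\left(\sqrt{\frac{\alpha-1}2}\;\frac{v^\alpha/\alpha-t}{v^{\alpha-1}}\right)\quad(\alpha>1),\qquad u\simeq\Phi\left(\frac{v-t}{2\sqrt{\ln v}}\right)\quad(\alpha=1).$$

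This proves the predictions of [1,2]. In the Coulomb case $\alpha=3$, we have $\kappa_2\sim v^4/2$ and $\kappa_3=O(v^5)$, so the error in Theorem 3 is $O(1/v)$.

For $0<\alpha<1$ the system is in regime II. No compactly supported datum, not even a step, then produces an error function.

*Stretched exponential decay, $D=e^{-\gamma v^\delta}$.* There are three cases.

- If $0<\delta<2$, part (a) applies and the profile is an error function.
- If $\delta=2$, then $xV\to1+1/\gamma$, so
$$u\simeq Q\left(1+\frac1{2\gamma},\ \frac{e^{\gamma v^2}}{4\gamma^2v^2t}\right).$$
- If $\delta>2$, then $xV\to1$, so
$$u\simeq\exp\left(-\frac{e^{\gamma v^\delta}}{\gamma^2\delta^2v^{2\delta-2}\,t}\right).$$

### 5.2 Logarithmic potential

Let $d=1$, $D=1$ and $U=\frac\alpha2\ln(1+v^2)$ with $\alpha>1$. Part (b) gives $u\simeq Q(\frac{\alpha+1}2,v^2/4t)$, the scaling form of [4,5].

The half-height position therefore satisfies $v_f^2\sim2q\,t$, where $q$ is the median of the $\chi^2$ law with $\alpha+1$ degrees of freedom. For $\alpha=10$ the tabulated median is $10.34$, so $v_f^2/t\to20.68$. The simulation reported in [1] measured about $20.6$, against a predicted $20$. The gamma profile accounts for this discrepancy.

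### 5.3 One-dimensional systems with long-range interactions, and point vortices

For a one-dimensional bath with distribution $f_b$, we take $D=f_b$ and $U=-\ln f_b$. Suppose that $f_b'<0$ and $f_bf_b''/f_b'^2\to1$, as for Gaussian and exponential baths. L'Hôpital's rule gives $x\sim2\sqrt{f_b}/|f_b'|$, so $xV\to3$. All these baths have the same profile:

$$u\simeq(1+\xi)e^{-\xi},\qquad\xi=\frac{f_b(v)}{f_b'(v)^2\,t}.\tag{21}$$

For the HMF model, $\xi=e^{v^2/2}/(v^2t)$. The formula of [1] takes the value $1/2$ at $\xi=3/2$, whereas the true limit there is $\frac52e^{-3/2}\approx0.558$. Its error thus persists at all large times.

For a power-law bath $f_b=v^{-\alpha}$ with $\alpha>1$, part (b) gives $\nu=(2\alpha+1)/(\alpha+2)$.

For a test vortex in a Gaussian vortex [3], we have $d=2$, $U=\lambda v^2$ and $D\sim cv^2e^{-\lambda v^2}$, where $v$ is now the radius. The profile is again $(1+\xi)e^{-\xi}$, with $\xi=e^{\lambda v^2}/(4c\lambda^2v^4t)$.

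### 5.4 Oscillating coefficients

Let $d=1$, $D=1$ and $U=\gamma v+c\sin v$ with $c>\gamma>0$. The field $V$ changes sign, so the characteristics of [1] are trapped. However, $U$ is a bounded perturbation of a linear potential, and (5) holds.

Finally, let $d=1$ and $e^{-U}=1/D=v^{-3/2}(2+\sin\ln v)$ for $v\ge1$. Then $s=v-1$ and $\Sigma$ is of order $s$. The ratio $N/\sqrt s$ approaches a nonconstant periodic function of $\ln s$. Neither (G) nor (Γ) holds, so this front forgets its initial condition but has no profile.

## 6. Conclusion

The tail relaxation for Eq. (1) is governed by the three integrals in (2). The integral $\tau$ decides whether there is a front, and $\Sigma$ decides whether it forgets the initial condition. A front that forgets has an error-function profile exactly when $\Sigma$ is slowly varying. It has a gamma profile exactly when $N$ is regularly varying with positive index, and it has no profile otherwise.

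These results concern the linear equation in one variable, with initial tails thinner than equilibrium. They control the absolute error in $u$. The relative error far ahead of the front and the nonlinear kinetic equations are not treated.

## Appendix A. Proofs of Lemmas 1 and 2

**Lemma 1.** The function $\psi$ is positive, convex and decreasing in $s$, so $-\partial_s\psi=\lambda\int_s^\infty m\psi\,dy$. This formula justifies the differentiations in $\lambda$ below. It also gives

$$p(s,\lambda)=\lambda\int_s^\infty m(y)\frac{\psi(y)}{\psi(s)}\,dy\le\lambda M(s).\tag{22}$$

By (4), $\partial_sp=p^2-\lambda m$. Integrating from $s$ to infinity gives the identity in (8).

For $s'>s$, the difference $\Lambda(s',\cdot)-\Lambda(s,\cdot)$ is the Laplace exponent of a passage time. Hence $p$ is nondecreasing and concave in $\lambda$, and it vanishes at $\lambda=0$. So $q:=\partial_sH=p-\lambda\partial_\lambda p$ lies in $[0,p]$. The equation for $p$ gives $\partial_sq=2pq-p^2$, that is, $\partial_s(q\psi^2)=-(\partial_s\psi)^2$. Since $q\to0$ at infinity,

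$$q(y)=\psi(y)^{-2}\int_y^\infty(\partial_s\psi)^2\,ds>0.$$

Let $y<s$. Convexity gives $\psi(y)\ge\psi(s)[1+(s-y)p(s)]$. With the Cauchy-Schwarz inequality, we get

$$q(y)\ge\frac{[1-\psi(s)/\psi(y)]^2}{s-y}\ge\frac{(s-y)\,p(s)^2}{[1+(s-y)p(s)]^2}.$$

Integration over $[s/2,s]$ yields (9).

As $\lambda\downarrow0$, $p/\lambda$ increases to $M$. Using (8) twice, with monotone and then dominated convergence,

$$\frac{\lambda M-p}{\lambda^2}\to J,\qquad\frac{p-\lambda M+\lambda^2J}{\lambda^3}\to2\int_s^\infty MJ\,dy.$$

These two quotients are nonnegative and bounded by their limits. Integrating in $s$ gives the mean and the cumulants (10), with $\kappa_j=\int t^j\,\Pi_s(dt)$ for $j=2,3$. ∎

**Lemma 2.** (i) By (9), $s\,p(s,1/b(s))\to0$. Convexity gives $\psi(2s)\ge\psi(s)(1-sp)$, so (22) implies

$$sp\ge\lambda s\,[M(s)-M(2s)]\,(1-sp).$$

Thus $s[M(s)-M(2s)]=o(b(s))$. For large $s$ we have $b(2^ks)\le(3/2)^kb(s)$ for all $k\ge0$. Therefore

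$$h(s)=\sum_{k\ge0}2^{-k}\cdot2^ks\,[M(2^ks)-M(2^{k+1}s)]=o(b(s)).$$

(ii) Karamata's theorem gives $sJ(s)=o(b^2)$ and $s\int_s^\infty MJ\,dy=o(b^3)$. For every $\varepsilon>0$, monotonicity of $b$ gives

$$\int_0^shJ\,dy\le C_\varepsilon+\varepsilon\,b(s)\kappa_2(s).$$

Since $\Sigma\to\infty$, the estimates of $\kappa_2$ and $\kappa_3$ follow from (10). Finally, (7) and the inequalities $x^2/2-x^3/3\le1-(1+x)e^{-x}\le x^2/2$ give

$$0\le\tfrac12\lambda^2\kappa_2-H\le\tfrac13\lambda^3\kappa_3.$$

Take $\lambda=1/b$. ∎

## Appendix B. The rigid front

Assume regime II, and use the notation of (11). The times $T_v^1$ can be realized as a process in $v$ with independent increments. By (10), their variances are bounded by $\Sigma(\infty)$. So $T_v^1-\tau(v)$ converges in $L^2$ to a variable $Z$.

The function $g$ is continuous for $t>0$, tends to 1 at infinity, and satisfies $\limsup_{t\downarrow0}g\le\varepsilon$. It is therefore within $2\varepsilon$ of a uniformly continuous function $\tilde g$ with limits 0 at $-\infty$ and 1 at $+\infty$. By (11),

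$$\limsup_{v\to\infty}\ \sup_\theta|u(v,\tau(v)+\theta)-\mathbb E\,\tilde g(\theta-Z)|\le3\varepsilon.$$

As $\varepsilon$ is arbitrary, $u(v,\tau(v)+\cdot)$ is uniformly Cauchy, and its limit $w$ is continuous with the stated limits.

If $u_0$ has compact support, we may take $\varepsilon=0$ for every large $v_1$. Then $w(\theta)=\mathbb E\,g(\theta-Z)$, and for $\lambda>0$

$$\hat w(\lambda):=\int_{\mathbb R}e^{-\lambda\theta}w(\theta)\,d\theta=\hat g(\lambda)\,\mathbb Ee^{-\lambda Z}.\tag{23}$$

By (8), $\lambda M-p\le\lambda^2J$. Fatou's lemma then gives

$$\ln\mathbb Ee^{-\lambda Z}\le\lambda\tau(v_1)+\lambda^2\int_{s_1}^\infty J\,dy<\infty.$$

We also have $\hat g\le\|u_0\|_\infty/\lambda$. Letting $\lambda\to\infty$ and then $v_1\to\infty$ yields $\limsup\lambda^{-2}\ln\hat w(\lambda)\le0$. For an error function this limit is positive, so $w$ is not an error function.

Now let two compactly supported data have the same $w$. By (23) they have the same $g$. By (11), the difference of the two solutions vanishes for $v\ge v_1$ and all $t>0$.

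Equation (3) gives $h\to0$. By the Kac-Krein criterion [18], this makes the spectrum of $\mathcal L$ in $L^2(\rho\,dv)$ discrete; the origin contributes no essential spectrum, since $D$ and $e^{-U}$ are continuous and positive there. Expand the difference in eigenfunctions. By uniqueness of Dirichlet series in $t$, each component vanishes on $[v_1,\infty)$. Each solves a second-order ordinary differential equation, so it vanishes everywhere. The two data therefore coincide. ∎

## Appendix C. Proof of Theorem 3

Take $\varepsilon=0$ in (11). We claim that $|g-1|$ and $1-F(v_1,\cdot)$ have nonincreasing integrable majorants on $t>0$. Granting this, summation over unit time intervals gives

$$|u-F|\le C\sup_t\mathbb P(t\le T_v^1\le t+1).$$

The bound (12) also holds for $T_v^1$, whose cumulants are $\kappa_j(v)-\kappa_j(v_1)$. It shows that the last probability is $O(\kappa_2^{-1/2}+\kappa_3\kappa_2^{-3/2})$. Together with (12) for $F$, this proves the theorem.

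The function $1-F(v_1,\cdot)$ is nonincreasing and has integral $\tau(v_1)$. To treat $g$, let $\pi$ be the normalized measure $\rho\,dv$, and let $k_t$ be the symmetric transition density with respect to $\pi$. Put

$$j_t(y)=k_t(y,y)-1=\|k_{t/2}(y,\cdot)-1\|^2_{L^2(\pi)},$$

which is nonincreasing in $t$. The Cauchy-Schwarz inequality gives $|k_t(v_1,y)-1|\le\frac12[j_t(v_1)+j_t(y)]$, so

$$|g(t)-1|\le\tfrac12\|u_0\|_\infty\int_0^{v_1}[j_t(v_1)+j_t(y)]\,\pi(dy).$$

Let $S_y$ be the hitting time of $y$. Stationarity and the strong Markov property give

$$\frac1\lambda=\mathbb E_\pi e^{-\lambda S_y}\int_0^\infty e^{-\lambda t}k_t(y,y)\,dt.$$

Letting $\lambda\downarrow0$ and using the formula for the mean passage time, we obtain

$$\int_0^\infty j_t(y)\,dt=\mathbb E_\pi S_y=\frac1{\int_0^\infty\rho}\left[\int_0^y\frac{(\int_0^w\rho)^2}{D\rho}\,dw+\int_y^\infty\frac{(\int_w^\infty\rho)^2}{D\rho}\,dw\right].$$

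Since $\kappa_3<\infty$ implies $J(0)<\infty$, this is $O(1+\int_y^{v_1}w^{1-d}dw)$ for $y\le v_1$. It is therefore $\pi$-integrable on $(0,v_1)$, and the claim follows. ∎
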